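\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lR}{\ell_R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\zb}{\overline{\zeta}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Hurwitz orbits and Seifert lattices]{Hurwitz orbits of shortest factorizations\\ in all complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

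\begin{abstract}
We give a complete set of invariants for the Hurwitz action on shortest reflection factorizations in every finite complex reflection group. Lewis and Wang discovered that the product, the generated subgroup and the conjugacy classes of the factors do not suffice in $G_{32}$ and $G_{34}$, and asked what is missing. We show that the missing invariant is an integral Seifert form, and we settle the eighteen conjugacy classes of $G_{34}$ that their computations could not reach. We also give a case-free proof that the three classical invariants suffice when every conjugacy class of factors that occurs does so sufficiently often.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group. The braid group on $k$ strands acts on $G^k$: its $i$th generator performs the \emph{Hurwitz move}
\[
(\ldots,a,b,\ldots)\longmapsto(\ldots,b,b^{-1}ab,\ldots)
\]
in positions $i$ and $i+1$. This \emph{Hurwitz action} preserves the product of a tuple, the subgroup $H$ that it generates, and the multiset of $H$-conjugacy classes of its entries. We call these three data the \emph{type} of the tuple.

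Suppose that $G$ is a finite complex reflection group and that the entries are reflections. Bessis \cite{Bessis} proved that the shortest factorizations of a Coxeter element form one orbit, a fact that he used in his solution of the $K(\pi,1)$ problem. For real groups, Baumeister, Gobet, Roberts and Wegener \cite{BGRW} showed that the orbit of a shortest factorization of any element is determined by its type. Lewis \cite{Lewis} conjectured that the type determines the orbit for all factorizations in all complex reflection groups; see \cite{DL,Wegener} for progress in the real case.

Lewis and Wang \cite{LW} examined this conjecture for shortest factorizations. They proved it in the infinite family $G(m,p,n)$ and confirmed it by computer in all but two exceptional groups. In $G_{32}$ and $G_{34}$ they found counterexamples, and they asked for a natural invariant that separates the orbits \cite[\S6.2]{LW}. They also had to leave open the eighteen conjugacy classes of $G_{34}$ of reflection length at least $8$, where a single element can have more than $4\times10^{13}$ shortest factorizations.

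We answer their question and complete the classification. To each reflection factorization we attach a lattice with a sesquilinear form, its \emph{Seifert lattice} (Definition~\ref{def:seifert}).

\begin{theorem}\label{thm:main}
In an irreducible finite complex reflection group, two shortest reflection factorizations are Hurwitz-equivalent if and only if they have the same type and isomorphic Seifert lattices.
\end{theorem}

Reducible groups are handled one factor at a time. The second theorem says exactly where the new invariant is needed and accounts for the number of orbits. Write $\omega=e^{2\pi i/3}$ and $\EE=\ZZ[\omega]$.

\begin{theorem}\label{thm:exceptions}
In an irreducible finite complex reflection group $G$, the shortest factorizations of a given type form a single orbit, with exactly two exceptions up to conjugation and inversion. In both, the factors generate $G$.
\begin{enumerate}
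\item[(a)] In $G_{32}$, an element $g$ with eigenvalues $-1,\omega,\ob,-\ob$ has three such orbits.
\item[(b)] In $G_{34}$, an element $g$ with eigenvalues $-1,\pm i,\omega,\pm i\omega$ has two such orbits.
\end{enumerate}
In each case the orbits are permuted transitively by the powers of a reflection that commutes with $g$. They form a torsor under the group
\[
\{a\in\EE/d\EE : a\bar a=1\}\big/\EE^\times,\qquad d=\det(1-g).
\]
\end{theorem}

So the counterexamples exist because $\EE$ has too few units. No central extension of $G$ can detect them, as a consequence of the proof of our third theorem, which is case-free.

\begin{theorem}\label{thm:long}
For every finite complex reflection group $G$ there is an integer $N$ with the following property. If a tuple of reflections generates $G$, and each conjugacy class that occurs in it occurs at least $N$ times, then it is Hurwitz-equivalent to every tuple of the same type.
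\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:exceptions} use the results of \cite{LW}, including their machine computations, which we state as Theorem~\ref{thm:LW}. Everything that we add is checked by hand. We do not classify factorizations whose length lies between the two ranges covered here.

Several of our tools have well-known relatives. Seifert forms of distinguished bases are classical in singularity theory \cite{Ebeling}, and the form $\ip{(1-g)^{-1}x}{y}$ underlies the work of Brady and Watt \cite{BW}. Gluing along discriminant groups is due to Nikulin \cite{Nikulin}. Lustig and Moriah \cite{LM} used determinants modulo trivial units to separate Nielsen classes. The relation between $\det(1-g)$ and root lattices is familiar for Weyl groups \cite{BGRW,DLM}. Proving transitivity by induction on the last factor is the method of \cite{BGRW,MR}. Theorem~\ref{thm:long} rests on the theorem of Conway and Parker, together with a computation that Akita \cite{Akita} carried out for Coxeter groups.

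Section~\ref{sec:background} contains background. Section~\ref{sec:seifert} constructs the invariant. We apply it to $G_{32}$ in Section~\ref{sec:32} and to $G_{34}$ in Section~\ref{sec:34}, where we also treat the elements of length at least $8$. The three theorems are proved in Sections~\ref{sec:proofs} and~\ref{sec:long}, and Section~\ref{sec:open} lists open problems.

\section{Background}\label{sec:background}

\subsection{Conventions}
The group $G$ acts unitarily on a space $V$ of dimension $n$, whose Hermitian form is linear in the first variable. A \emph{factorization} of $g$ is a tuple $f=(t_1,\ldots,t_k)$ of reflections with product $g$. It is \emph{full} if its entries generate $G$, and \emph{shortest} if $k$ equals the reflection length $\lR(g)$. The map $f\mapsto(t_k^{-1},\ldots,t_1^{-1})$ matches the Hurwitz orbits for $g$ with those for $g^{-1}$.

We call $g$ \emph{elliptic} if $1-g$ is invertible. Then $\lR(g)\geq n$, and we put
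\[
T(x,y)=\ip{(1-g)^{-1}x}{y}.
\]
Since $g$ is unitary, $T(x,y)+\overline{T(y,x)}=\ip{x}{y}$.

We write $\zeta=1+\omega=e^{2\pi i/6}$ and $\theta=\omega-\ob=i\sqrt3$. The units of $\EE$ are the powers of $\zeta$, and $a\sim b$ means that $a$ is a unit multiple of $b$. A \emph{norm} is an integer $a\bar a$ with $a\in\EE$. The elements $2$ and $\theta$ are prime in $\EE$, so $6$ is not a norm.

\subsection{The groups $G_{32}$ and $G_{34}$}\label{sec:groups}
For the following facts see \cite{LT,CS}. Each of the two groups is the isometry group of an $\EE$-lattice $L$, spanned by its minimal vectors, the \emph{roots}. The group is transitive on the lines spanned by roots. The lattice satisfies
\[
L=\{v\in V:\ip{v}{L}\subseteq\epsilon\EE\},
\]
where $\epsilon=\theta$ for $G_{32}$ and $\epsilon=1$ for $G_{34}$. Every reflection $t$ has a root $r$, and $(1-t)L=\EE r$.

For $G_{32}$ we have $n=4$. The roots have $\ip rr=3$, and each is the root of two reflections, with eigenvalues $\omega$ and $\ob$. Suppose that $r_1,\ldots,r_4$ satisfy $\ip{r_j}{r_j}=3$ and $\ip{r_{j+1}}{r_j}\sim\theta$, and that all other pairs are orthogonal. Then these vectors span a copy of $L$, and their reflections generate $G_{32}$.

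For $G_{34}$ we have $n=6$, and $L$ is the Coxeter--Todd lattice. The roots have $\ip rr=2$, and the inner product of two non-proportional roots is zero or a unit. The reflections have order $2$. We use two coordinate systems.
\begin{itemize}
\item[(A)] The form is $\frac12\sum x_a\bar y_a$. The lattice consists of the vectors of $\EE^6$ whose reduction modulo $2$ lies in the hexacode, which is spanned by
\[
(1,1,1,1,0,0),\qquad(0,0,1,1,1,1),\qquad(0,1,0,1,\omega,\ob).
\]
The roots are the unit multiples of the $2e_a$ and the vectors of $L$ with four unit coordinates and two zero coordinates.
\item[(B)] The form is $\sum x_a\bar y_a$. The roots are the unit multiples of $e_a-\eta e_b$ with $\eta^3=1$, and of $\theta^{-1}(x_1,\ldots,x_6)$ with $x_a^3=1$ and $x_1\cdots x_6=1$. In particular $G(3,3,6)\subset G_{34}$.
\end{itemize}

\begin{lemma}\label{lem:span}
A set of reflections of $G_{34}$ whose roots span $L$ generates $G_{34}$.
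\end{lemma}

\begin{proof}
A product of two reflections of $G_{34}$ has order at most $3$. By the Shephard--Todd classification, each irreducible component of a reflection subgroup is therefore one of $A_m$, $D_m$, $E_6$, $G(3,3,m)$, $G_{33}$, $G_{34}$. The corresponding root lattices over $\EE$ have determinants $m+1$, $4$, $3$, $3$, $2$, $1$, and $L$ has determinant $1$.
\end{proof}

\subsection{The results of Lewis and Wang}

\begin{theorem}[{\cite[Thm.~4.1, Rem.~4.2, Rem.~4.4 and \S6.2]{LW}}]\label{thm:LW}
Let $G$ be an irreducible finite complex reflection group.
\begin{enumerate}
\item[(a)] If $G$ is neither $G_{32}$ nor $G_{34}$, then shortest factorizations of the same type are Hurwitz-equivalent.
\item[(b)] In $G_{32}$ the same holds unless the product lies in one particular conjugacy class or its inverse. Each such element has five orbits of shortest factorizations.
\item[(c)] In $G_{34}$ the same holds for products of length at most $7$, apart from one conjugacy class and its inverse. Each such element has exactly two orbits of full shortest factorizations.
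\item[(d)] The remaining elements of $G_{34}$ form eighteen conjugacy classes: fourteen of length $8$, two of length $9$ and two of length $10$.
\end{enumerate}
\end{theorem}

A shortest factorization is also shortest in the subgroup that it generates. No proper reflection subgroup of $G_{32}$ or $G_{34}$ has one of these two groups as a component. So part (a), applied to each component, disposes of all shortest factorizations in $G_{32}$ and $G_{34}$ that are not full.

\section{The Seifert lattice}\label{sec:seifert}

\subsection{Definition and invariance}
Fix a subring $\OO$ of $\CC$ and a $G$-stable $\OO$-submodule $L$ of $V$. For $G_{32}$ and $G_{34}$ we take $\OO=\EE$ and the lattice of Section~\ref{sec:groups}. For the other groups our theorems hold with any choice; a natural one is a lattice over the integers of the character field.

\begin{definition}\label{def:seifert}
Let $f=(t_1,\ldots,t_k)$ be a factorization, and let $\lambda_i\neq1$ be the nontrivial eigenvalue of $t_i$. The \emph{Seifert lattice} of $f$ is the module
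\[
\Lambda=\bigoplus_{i=1}^k(1-t_i)L,
\]
together with the map $\partial\colon\Lambda\to L$, $\partial x=\sum_i x_i$, and the form
\[
S(x,y)=\sum_i\frac{\ip{x_i}{y_i}}{1-\lambda_i}+\sum_{i>j}\ip{x_i}{y_j}.
\]
An \emph{isomorphism} of Seifert lattices is an $\OO$-linear bijection that preserves $S$ and commutes with $\partial$.
\end{definition}

\begin{proposition}\label{prop:invariance}
Hurwitz-equivalent factorizations have isomorphic Seifert lattices.
\end{proposition}

\begin{proof}
For the move $(a,b)\mapsto(b,b^{-1}ab)$, send the two affected coordinates $(x_a,x_b)$ to
\begin{equation}\label{eq:move}
(x_1',x_2')=\big(x_b+(1-b^{-1})x_a,\;b^{-1}x_a\big).
\end{equation}
This is a bijection between the two modules, and it preserves the sum of the coordinates. So it commutes with $\partial$ and preserves every term of $S$ that involves another position.

Let $\lambda$ be the nontrivial eigenvalue of $b$, and let $P$ be the orthogonal projection onto its root line. Then $1-b^{-1}=(1-\bar\lambda)P$ and $(1-\bar\lambda)/(1-\lambda)=-\bar\lambda$, so
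\[
\frac{x_1'}{1-\lambda}+Px_2'=\frac{x_b}{1-\lambda}.
\]
Pairing with $y_1'=y_b+(1-\bar\lambda)Py_a$ gives
\[
\frac{\ip{x_1'}{y_1'}}{1-\lambda}+\ip{x_2'}{y_1'}=\frac{\ip{x_b}{y_b}}{1-\lambda}+\ip{x_b}{y_a}.
\]
The remaining term is preserved because $\ip{x_2'}{y_2'}=\ip{x_a}{y_a}$.
\end{proof}

Extend $S$ and $\partial$ to $\Lambda_\CC=\bigoplus_i(1-t_i)V$, and define $\delta\colon V\to\Lambda_\CC$ by
\[
(\delta v)_i=(1-t_i)t_{i+1}\cdots t_kv.
\]

\begin{lemma}\label{lem:identities}
If $f$ has product $g$, then for all $v\in V$ and $x,y\in\Lambda_\CC$,
\[
\partial\delta v=(1-g)v,\qquad S(\delta v,y)=\ip{v}{\partial y},\qquad S(x,y)+\overline{S(y,x)}=\ip{\partial x}{\partial y}.
\]
\end{lemma}

\begin{proof}
Put $v_j=t_{j+1}\cdots t_kv$. The sum $\sum_{i>j}(\delta v)_i$ telescopes to $v-v_j$, which for $j=0$ is the first identity. The vector $(\delta v)_j/(1-\lambda_j)$ is the projection of $v_j$ onto the root line of $t_j$. So the terms of $S(\delta v,y)$ that involve $y_j$ add up to $\ip{v_j+(v-v_j)}{y_j}$, which gives the second identity. The third follows from $(1-\lambda)^{-1}+(1-\bar\lambda)^{-1}=1$.
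\end{proof}

\subsection{The gluing class}
For the rest of this section, $G$ is $G_{32}$ or $G_{34}$, and $f$ is a factorization of length $k$ of an elliptic element $g$. Choose roots $r_i$ for the factors, and let $b_i\in\Lambda$ be the vector $r_i$ in the $i$th summand. In the basis $b_1,\ldots,b_k$ the form $S_0=S/\epsilon$ has a triangular matrix over $\EE$ with units on the diagonal. Hence $S_0$ is unimodular.

Under the isomorphism \eqref{eq:move}, a Hurwitz move or its inverse keeps one of the two basis vectors and changes the other by a multiple of it. In particular, any basis vector can be carried unchanged to any position.

Let $K=\ker\partial$, and let $Q=\partial\Lambda$ be the lattice spanned by the $r_i$. It has rank $n$ because $g$ is elliptic, and it equals $L$ if $f$ is full. Let $\iota\in\EE$ be a determinant of the inclusion $Q\subseteq L$.

\begin{proposition}\label{prop:lattice}
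\begin{enumerate}
\item[(a)] The norm $\iota\bar\iota$ divides $\det(1-g)$.
\item[(b)] If $k=n$, then $\det(1-g)\sim\iota\bar\iota$. In $G_{34}$ the two are equal.
\item[(c)] Suppose that $Q=L$, and let $K^\vee$ be the module of antilinear maps $K\to\EE$. Then $x\mapsto S_0(x,\cdot)$ induces an isomorphism from $L/(1-g)L$ onto the cokernel of the resulting map $K\to K^\vee$. In particular, $L/(1-g)L$ is generated by $k-n$ elements.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q^\#=\{v:\ip{v}{Q}\subseteq\epsilon\EE\}$. The inclusions $Q\subseteq L\subseteq Q^\#$ have determinants $\iota$ and $\bar\iota$. If $v\in Q^\#$, then $S_0(\delta v,\cdot)$ is integral on $\Lambda$ by Lemma~\ref{lem:identities}, so $\delta v\in\Lambda$. Thus $(1-g)Q^\#\subseteq Q$, which proves (a).

If $k=n$, then $\partial$ and $\delta$ are invertible over $\CC$, and Lemma~\ref{lem:identities} gives $S(x,y)=T(\partial x,\partial y)$. Taking determinants,
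\[
\det\big(\ip{r_i}{r_j}\big)=\det(1-g)\prod_iS(b_i,b_i).
\]
The left side is $\iota\bar\iota\,|\epsilon|^n$. Each $S(b_i,b_i)$ is a unit multiple of $\epsilon$, and equals $1$ in $G_{34}$. This proves (b).

For (c), the map $\Lambda\to K^\vee$ is onto because $S_0$ is unimodular and $K$ is a direct summand. Its kernel consists of those $x$ for which $S_0(x,\cdot)$ factors through $\partial$, that is, equals $\ip{v}{\partial(\cdot)}/\epsilon$ for some $v\in L$. So the kernel is $\delta L$. It remains to note that $\Lambda/(K+\delta L)=L/(1-g)L$.
\end{proof}

Now suppose that $f$ is full and $k=n+1$. Then $K=\EE\kappa$, where $\kappa=\sum c_ib_i$ records the primitive linear relation $\sum c_ir_i=0$. Put $d=S_0(\kappa,\kappa)$. By Proposition~\ref{prop:lattice}(c), the rule
\[
\gamma_f(\partial x)=S_0(x,\kappa)\bmod d
\]
defines an isomorphism $\gamma_f\colon L/(1-g)L\to\EE/d\EE$. In particular $d\sim\det(1-g)$. Another choice of $\kappa$ multiplies $\gamma_f$ by a unit.

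\begin{definition}
The \emph{gluing class} of $f$ is the isomorphism $\gamma_f$, taken up to multiplication by $\EE^\times$.
\end{definition}

The gluing class depends only on the isomorphism class of the Seifert lattice, so it is a Hurwitz invariant. It is also easy to compute. In $G_{34}$, for example,
\[
\gamma_f(r_j)=\bar c_j+\sum_{i<j}\bar c_i\ip{r_j}{r_i}.
\]

\begin{remark}\label{rem:normone}
By Lemma~\ref{lem:identities}, the subspaces $\delta V$ and $\CC\kappa$ are complementary and are orthogonal for $S$ in both orders. Hence
\[
S_0(x,y)=T(\partial x,\partial y)/\epsilon+S_0(x,\kappa)\overline{S_0(y,\kappa)}\big/\bar d.
\]
The left side is integral. It follows that if two factorizations of $g$ have the same value of $d$, their gluing maps differ by a factor $a\in\EE/d\EE$ with $a\bar a=1$.
\end{remark}

The next proposition is the source of both counterexamples.

\begin{proposition}\label{prop:mechanism}
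Let $f$ be a full factorization of length $n+1$ of an elliptic element $g$. Suppose that $g\rho=\mu\rho$ for a root $\rho$, that $1-\mu$ is not a unit, and that
\[
|\det(1-g)|>2\,|1-\mu|.
\]
Let $z$ be a reflection with root $\rho$. Then $f$ and $zfz^{-1}$ are factorizations of $g$ of the same type with different gluing classes.
\end{proposition}

\begin{proof}
The reflection $z$ commutes with $g$, and the gluing map of $zfz^{-1}$ is $\gamma_f\circ z^{-1}$. So we must show that $z$ does not act on $C=L/(1-g)L\cong\EE/d\EE$ as multiplication by a unit $\upsilon$ of $\EE$.

The vector $(1-g)^{-1}\rho=\rho/(1-\mu)$ is shorter than a root, so it is not in $L$. Thus $\rho\neq0$ in $C$. Since $(1-z)L=\EE\rho$, the action of $z$ on $C$ is nontrivial, and $\upsilon\neq1$. On the other hand $(1-\mu)\rho=(1-g)\rho$ vanishes in $C$, so $(1-\mu)(1-z)$ acts as zero. Then $d$ divides $(1-\mu)(1-\upsilon)$, which is nonzero and has absolute value at most $2|1-\mu|$. This contradicts the hypothesis.
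\end{proof}

\section{The group $G_{32}$}\label{sec:32}

In $\CC^4$ with its standard form, let
\[
g=\diag(\zeta,\omega,-1,\ob),\qquad r_0=\big(\tfrac1{\sqrt2},1,1,\tfrac1{\sqrt2}\big),\qquad r_j=g^jr_0\quad(j\in\ZZ/6\ZZ).
\]
One computes
\[
\ip{r_j}{r_j}=3,\qquad\ip{r_{j+1}}{r_j}=\omega-1,\qquad\ip{r_{j+2}}{r_j}=\ip{r_{j+3}}{r_j}=0.
\]
So we may identify $L$ with the span of $r_1,\ldots,r_4$. The vectors $r_5$ and $\rho=\theta e_2$ have squared length $3$, and their inner products with $r_1,\ldots,r_4$ lie in $\theta\EE$. Hence they are roots as well.

\begin{proposition}\label{prop:32}
The element $g$ lies in the exceptional pair of classes of Theorem~\ref{thm:LW}(b). It has exactly three orbits of full shortest factorizations. They have the same type and distinct gluing classes, and they are permuted transitively by a reflection with root $\rho$.
\end{proposition}

\begin{proof}
Let $s_j$ be the reflection with root $r_j$ and eigenvalue $\omega$. Then
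\[
s_{j+1}r_j=r_j+r_{j+1},\qquad s_jr_{j+1}=r_{j+1}-\omega r_j,
\]
and so $s_js_{j+1}r_j=r_{j+1}$. By the orthogonality relations, $s_1\cdots s_5$ sends $r_j$ to $r_{j+1}$ for $1\leq j\leq4$. Therefore $(s_1,\ldots,s_5)$ is a full factorization of $g$. As $\det(1-g)\sim6$, Proposition~\ref{prop:lattice}(b) shows that there is no factorization of length $4$. So $\lR(g)=5$.

We have $g\rho=\omega\rho$ and $6>2\sqrt3$. By Proposition~\ref{prop:mechanism}, both reflections with root $\rho$ change the gluing class of every full shortest factorization. The group of order $3$ that they generate thus acts freely on the set of orbits of such factorizations. In particular $g$ is exceptional. It has five orbits in all, so exactly three are full.
\end{proof}

\section{The group $G_{34}$}\label{sec:34}

Throughout this section $G=G_{34}$. Note that $\det g=(-1)^{\lR(g)}$, and that Lemma~\ref{lem:span} and Proposition~\ref{prop:lattice}(a) have the following consequence.

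\begin{lemma}\label{lem:full}
If $\det(1-g)$ is a unit multiple of $1$, $2$, $\theta$ or $2\theta$, then every factorization of $g$ is full.\qed
\end{lemma}

\subsection{The elements of length at least $8$}\label{sec:list}
In the coordinates (A), let $z_1$ and $z_2$ be the reflections with roots $\rho_1=2e_5$ and $\rho_2=2e_6$. Let $E$ be the real span of $e_1,\ldots,e_4$. The roots in $E$ form a root system of type $D_4$. Let $c$ be a product of two non-commuting reflections of its Weyl group, and let
\[
w(x_1,\ldots,x_6)=(-x_2,x_1,-x_4,x_3,x_5,x_6).
\]
The map $w$ preserves $L$, so it lies in $G$. In the coordinates (B), let $h\in G(3,3,6)$ be given by
\[
e_1\mapsto e_1,\quad e_2\mapsto\ob e_2,\quad e_3\mapsto\ob e_3,\quad e_4\mapsto e_5,\quad e_5\mapsto e_6,\quad e_6\mapsto\ob e_4.
\]
Consider the following seven elements of determinant $1$. The element $g_2$ is written in the coordinates (B).
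\[
\begin{array}{l|l|r}
\text{element}&\text{eigenvalues}&\det(1-g)\\\hline
g_1=\omega&\omega,\omega,\omega,\omega,\omega,\omega&-27\\
g_2=\zeta\diag(\omega,\omega,\omega,1,1,1)&\zeta,\zeta,\zeta,-1,-1,-1&-8\\
g_3=\zeta z_1z_2&\zeta,\zeta,\zeta,\zeta,\ob,\ob&-3\\
g_4=\zeta c&\zeta,\zeta,\zeta,\zeta,-1,\zb&-2\\
g_5=\zeta cz_1z_2&\zeta,\zeta,-1,\zb,\ob,\ob&6\\
g_6=\omega w&\omega,\omega,\pm i\omega,\pm i\omega&-3\\
g_7=-h&-1,\zeta,\zeta,\text{ the three cube roots of }\zeta&-2
\end{array}
\]

\begin{proposition}\label{prop:list}
Up to conjugation and inversion, the elements of length $8$ are $g_1,\ldots,g_7$. Those of length $9$ are the elements $\zeta^{\pm1}t$ with $t$ a reflection, and those of length $10$ are $\zeta^{\pm1}$.
\end{proposition}

\begin{proof}
No entry in the last column of the table is a norm. By Proposition~\ref{prop:lattice}(b) and parity, any element with one of the listed spectra has length at least $8$. If $u\neq u'$ are reflections, then $\zeta uu'$ has the spectrum of $g_3$ or $g_4$. The last two factors of a shortest factorization are distinct, so $\lR(\zeta)\geq10$ and $\lR(\zeta t)\geq9$. These nine elements and their inverses have eighteen different spectra. Now apply Theorem~\ref{thm:LW}(d).
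\end{proof}

\begin{corollary}\label{cor:unit}
If $\det g=1$, $\det(1-g)$ is a unit, and $g\neq\zeta^{\pm1}$, then $g$ has a full factorization of length $6$.\qed
\end{corollary}

We detect such elements with two determinant formulas. For elliptic $g$ and a root $r$, the number $T(r,r)$ has real part $1$. Write $T(r,r)=1+i\phi(r)$.

\begin{lemma}\label{lem:det}
If $g$ is elliptic and $u,u'$ are reflections with roots $r,r'$, then
\[
\det(1-gu)=i\phi(r)\det(1-g),\qquad\det(1-gu'u)=\big(|T(r,r')|^2-\phi(r)\phi(r')\big)\det(1-g).
\]
\end{lemma}

\begin{proof}
Let $R$ be the matrix with columns $r',r$, and let $R^*$ be its adjoint. Then $u'u=1-RN^{-1}R^*$, where $N$ is upper unitriangular with off-diagonal entry $\ip{r}{r'}$. Since $(1-g)^{-1}g=(1-g)^{-1}-1$, the matrix determinant lemma gives
\[
\frac{\det(1-gu'u)}{\det(1-g)}=\det\big(N+R^*((1-g)^{-1}-1)R\big)=\det\begin{pmatrix}i\phi(r')&T(r,r')\\-\overline{T(r,r')}&i\phi(r)\end{pmatrix}.
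\]
The first formula is the same computation with one root.
\end{proof}

Let $g$ be one of $g_3,\ldots,g_7$. We say that two roots $r,r'$ are \emph{linked} if $gu'u$ or $guu'$ has a full factorization of length $6$. By Corollary~\ref{cor:unit}, this is the case when
\begin{equation}\label{eq:link}
|\det(1-g)|\cdot\big|\,|T(r,r')|^2-\phi(r)\phi(r')\big|=1,
\end{equation}
provided that $gu'u\neq\zeta^{\pm1}$. The proviso fails only if $g$ has a $4$-dimensional eigenspace orthogonal to $r$ and $r'$. Such an eigenspace is $\CC E$ for $g_3$, contains $\rho_1$ for $g_4$, and does not exist for the other three elements. The roots used below are never orthogonal to it.

\subsection{The exceptional orbits}
Take $g=g_6$. Since $w^2=-1$ on $E$, the operator $(1-g)^{-1}$ acts as $\zeta-w$ on $E$. It acts as $1/(1-\omega)$ on $\rho_1$ and $\rho_2$. Let $u,u'$ be the reflections with roots
\[
r=(0,1,\omega,\ob,0,1),\qquad r'=(0,0,1,1,1,-1),
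\]
and put $g_*=g_6u$.

\begin{proposition}\label{prop:34}
The element $g_*$ has length $7$ and lies in the exceptional pair of classes of Theorem~\ref{thm:LW}(c), and $\det(1-g_*)=-4\theta$. Its two orbits of full shortest factorizations have distinct gluing classes and are interchanged by $z_1$.
\end{proposition}

\begin{proof}
We have $(1-g)^{-1}r=\big(1,\zeta,\ob-1,-2\omega,0,1/(1-\omega)\big)$, and so
\[
\phi(r)=\frac4{\sqrt3},\qquad T(r,r')=-\frac12-\frac{5i}{2\sqrt3},\qquad|T(r,r')|^2=\frac73.
\]
Also $\phi(r')=2/\sqrt3$. Lemma~\ref{lem:det} gives $\det(1-g_*)=-4\theta$, and \eqref{eq:link} holds. Thus $gu'u=g_*\cdot uu'u$ has a full factorization of length $6$, and $g_*$ has one of length $7$. It is shortest because $\lR(g)=8$.

Since $r$ is orthogonal to $\rho_1$, we have $g_*\rho_1=\omega\rho_1$. As $4\sqrt3>2\sqrt3$, Proposition~\ref{prop:mechanism} applies with $z=z_1$. So $g_*$ has at least two orbits of full shortest factorizations, and Theorem~\ref{thm:LW}(c) finishes the proof.
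\end{proof}

Each double eigenvalue $\omega,\pm i\omega$ of $g_6$ remains an eigenvalue of $g_*$. The other three eigenvalues are determined by $\operatorname{tr}g_*=\omega-1$, $\det g_*=-1$ and $\det(1-g_*)=-4\theta$. They are $-1$ and $\pm i$.

\begin{corollary}\label{cor:seven}
If $\lR(g)=7$ and $|\det(1-g)|\neq4\sqrt3$, then $g$ has at most one orbit of full shortest factorizations.\qed
\end{corollary}

\subsection{Length $8$}
We first show that the roots of a factorization can all be moved off a given hyperplane.

\begin{lemma}\label{lem:visible}
Let $v\in V$ be nonzero. Every full factorization is Hurwitz-equivalent to one in which no root is orthogonal to $v$.
\end{lemma}

\begin{proof}
Call a root \emph{visible} if it is not orthogonal to $v$. Choose a factorization in the orbit with as many visible roots as possible. There is at least one. Carry the visible roots unchanged to the front; the others remain invisible, by maximality.

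Suppose that there are invisible roots. Since $G$ is irreducible, one of them, say $r$, is not orthogonal to all the visible roots. Carry $r$ unchanged to the position just after the visible roots. Then move it to the left, keeping the visible roots unchanged, until it has passed the first root $r'$ that is not orthogonal to it. It has now become $r-\ip{r}{r'}r'$, which is visible. This contradicts maximality.
\end{proof}

\begin{proposition}\label{prop:eight}
An element of length $8$ has at most one orbit of full shortest factorizations.
\end{proposition}

\begin{proof}
We may assume that $g$ is one of $g_1,\ldots,g_7$. If there is a full factorization of length $8$, then $L/(1-g)L$ is generated by two elements, by Proposition~\ref{prop:lattice}(c). This excludes $g_1$, which acts trivially on $L/\theta L$. It also excludes $g_2$, whose $(-1)$-eigenspace gives a $3$-dimensional fixed subspace of $L/2L$.

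For each remaining element we exhibit a set $U$ of roots, taken up to units, with the following properties. As before, $u$ is the reflection with root $r$.
\begin{enumerate}
\item[(i)] For $r\in U$, the number $|\det(1-gu)|$ is $\sqrt3$, $2\sqrt3$ or $3\sqrt3$.
\item[(ii)] Every full shortest factorization of $g$ is equivalent to some $(f',u)$ with $f'$ full and $r\in U$.
\item[(iii)] The graph on $U$ that joins linked roots is connected.
\end{enumerate}
These properties suffice. By (i) and Corollary~\ref{cor:seven}, for fixed $r\in U$ all factorizations $(f',u)$ as in (ii) lie in one orbit $O(u)$. If $f''$ is a full factorization of $gu'u$ of length $6$, then the equivalent factorizations $(f'',u,u')$ and $(f'',uu'u,u)$ show that $O(u')=O(u)$. So (ii) and (iii) leave only one orbit.

\smallskip\noindent\emph{The elements $g_3,\ldots,g_6$.}
Use the coordinates (A), and let $U$ consist of the roots orthogonal to neither $\rho_1$ nor $\rho_2$. Reading off the hexacode, these are the vectors
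\[
r=(x,\epsilon_1,\epsilon_2),\qquad x=\pm e_a\pm e_b\in E,\qquad\epsilon_1=\pm\eta,\quad\epsilon_2=\pm\bar\eta,
\]
where $\eta$ is $1$, $\omega$ or $\ob$ according as $\{a,b\}$ belongs to $\{12,34\}$, $\{13,24\}$ or $\{14,23\}$. For each $\eta$ the vectors $x$ form, up to sign, an orthonormal \emph{frame} of $E$. Vectors from different frames have inner product $\pm\frac12$.

The elements $c$ and $w$ preserve each frame. In each frame, $c$ fixes one vector and, for a suitable choice of signs, permutes the other three cyclically. Accordingly we call $r$ \emph{fixed} or \emph{moved}. We call $\epsilon_1\epsilon_2=\pm1$ the \emph{parity} of $r$.

The element $g$ has a common eigenvalue $\mu$ on $\rho_1$ and $\rho_2$, so
\[
T(r,r')=T(x,x')+\frac{e}{2(1-\mu)},\qquad e=\epsilon_1\bar\epsilon_1'+\epsilon_2\bar\epsilon_2'.
\]
If $x$ and $x'$ lie in the same frame, then $e=0$ for opposite parities and $e=\pm2$ for equal parities. If they lie in different frames, then $e$ takes all four values $\pm1,\pm\theta$ as the signs of $\epsilon_1',\epsilon_2'$ vary. The next table gives $\phi$, together with conditions on $T=T(r,r')$ that imply \eqref{eq:link}.
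\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l|l}
g&\mu&(1-g)^{-1}\text{ on }E&\phi(r)&r,r'\text{ are linked if}\\\hline
g_3&\ob&\zeta&1/\sqrt3&T=0\\\hline
g_4&\zeta&\frac12(1+\zeta c+\omega c^2)&\sqrt3\ \text{(fixed)}&|T|=1\ \text{(fixed, moved)}\\
&&&\sqrt3/2\ \text{(moved)}&|T|=\frac12\ \text{(both moved)}\\\hline
g_5&\ob&\frac12(1+\zeta c+\omega c^2)&1/\sqrt3\ \text{(fixed)}&T=0\ \text{(fixed, moved)}\\
&&&-1/(2\sqrt3)\ \text{(moved)}&|T|=\frac12\ \text{(both moved)}\\\hline
g_6&\omega&\zeta-w&2/\sqrt3&|T|=1
\end{array}
\]
By Lemma~\ref{lem:det}, in every case $|\det(1-gu)|$ is $\sqrt3$ or $2\sqrt3$. This proves (i).

For (ii), apply Lemma~\ref{lem:visible} with $v=\rho_1$. Some root of the resulting factorization is not orthogonal to $\rho_2$, and hence lies in $U$. Carry it to the last position. The other seven factors form a full factorization, by Lemma~\ref{lem:full}.

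We check (iii) for each element.

For $g_3$, two roots in the same frame are linked if $x\perp x'$ and their parities are opposite. This connects the roots of each frame. For different frames, $T(x,x')=\pm\zeta/2$. Since $\theta/(1-\ob)=\zeta$, one of the choices $e=\pm\theta$ gives $T=0$.

For $g_4$ and $g_5$, we have $|T(x,x')|=\frac12$ when $x$ and $x'$ are moved vectors of the same frame. So two moved roots of the same frame are linked whenever their parities are opposite, and this connects the moved roots of each frame. Now let $r$ be fixed and $r'$ moved, so that $T(x,x')=\zeta\ip{x}{x'}$. For $g_5$, we get $T=0$ by taking $e=0$ in the same frame and a suitable $e=\pm\theta$ in a different frame. For $g_4$, we get $|T|=1$ by taking $e=\pm2$ in the same frame and a suitable $e=\pm1$ in a different frame. So every fixed root is linked to moved roots in all three frames.

For $g_6$, we have $T(x,x')=\zeta\ip{x}{x'}-\ip{wx}{x'}$, and $wx\perp x$. Roots of opposite parity with $x'\in\{\pm x,\pm wx\}$ are therefore linked. This connects the block of roots lying over $\pm x,\pm wx$. Let $x'$ belong to another frame. After replacing $x$ by $wx$ if necessary, we have $\ip{x}{x'}=\ip{wx}{x'}$, and then $T(x,x')=\pm\omega/2$. Since $\theta/(1-\omega)=\omega$, one of the choices $e=\pm\theta$ gives $|T|=1$. So any two blocks in different frames are joined.

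\smallskip\noindent\emph{The element $g_7$.}
Use the coordinates (B), and let $U$ consist of the roots not orthogonal to $e_1$. These are the roots $e_1-\eta e_b$ and the roots $\theta^{-1}(1,x_2,\ldots,x_6)$. The operator $(1-g)^{-1}$ acts as $\frac12$ on $e_1$, as $\zeta$ on $e_2$ and $e_3$, and as $\zeta(1+g+g^2)$ on the span of $e_4,e_5,e_6$.

For a root of the first kind, $\phi=\sqrt3/2$. For a root of the second kind, put
\[
\eta_1=x_4\bar x_5,\qquad\eta_2=x_5\bar x_6,\qquad\eta_3=\ob x_6\bar x_4.
\]
Then $\eta_1\eta_2\eta_3=\ob$, and
\[
3\phi=\tfrac{5\sqrt3}2-2\operatorname{Im}\big(\zeta(\eta_1+\eta_2+\eta_3)\big).
\]
So $\phi=\sqrt3/2$ if the multiset of the $\eta_j$ is $\{1,1,\ob\}$ or $\{1,\omega,\omega\}$, and $\phi=3\sqrt3/2$ if it is $\{\ob,\ob,\omega\}$. Hence $\det(1-gu)\sim\theta$ or $\theta^3$, which proves (i).

For (ii), apply Lemma~\ref{lem:visible} with $v=e_1$, so that all eight roots lie in $U$. Choose a primitive vector $\kappa\in K$. As $S$ is unimodular, some basis vector $b$ has $S(b,\kappa)\notin\theta\EE$. Carry $b$ to the last position, and write $\kappa=\sum c_ib_i$ in the new basis. Then
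\[
c_8=S(\kappa,b_8)=-\overline{S(b_8,\kappa)}
\]
is prime to $\theta$. The first seven roots span a lattice that contains $c_8r_8$, so its determinant $\iota$ in $L$ divides $c_8$. But $\iota\bar\iota$ divides $\theta^3$, by Proposition~\ref{prop:lattice}(a). So $\iota$ is a unit, and Lemma~\ref{lem:span} proves (ii).

For (iii), let $r$ be a root of the first kind. By \eqref{eq:link}, it is linked to $r'$ if $\phi(r')=\sqrt3/2$ and $|T(r,r')|^2=\frac14$, or if $\phi(r')=3\sqrt3/2$ and $|T(r,r')|^2=\frac74$.
\begin{itemize}
\item If $r=e_1-\eta e_b$ and $r'=e_1-\eta'e_{b'}$ with $b\leq3<b'$, then $T(r,r')=\frac12$. This connects all roots of the first kind.
\item If $r'$ is of the second kind with $\phi(r')=\sqrt3/2$, take $r=e_1-x_2e_2$. Then $|T(r,r')|^2=\frac13|\frac12-\zeta|^2=\frac14$.
\item Let $\phi(r')=3\sqrt3/2$. The action of $g$ preserves $T$ and the roots of the first kind, and it permutes the $\eta_j$ cyclically. So we may assume that $\eta_1=\eta_2=\ob$. Then $\bar x_4-\bar x_5+\bar x_6=-2\ob\bar x_4$. For $r=e_1-\omega x_4e_4$ we obtain $|T(r,r')|^2=\frac13|\frac12+2\zeta|^2=\frac74$.
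\end{itemize}
This completes the proof.
\end{proof}

\subsection{Lengths $9$ and $10$}

\begin{proposition}\label{prop:nine}
The Hurwitz action is transitive on the shortest factorizations of an element of length $9$ or $10$.
\end{proposition}

\begin{proof}
Let $g=\zeta t$. Then $\det(1-g)\sim\theta$, so by Lemma~\ref{lem:full} every factorization of $g$ is full. In particular, it contains a reflection $u$ that does not commute with $t$, and we can carry $u$ to the last position. For such a $u$, the element $gu$ has the spectrum of $g_4$ and so has length $8$. All its factorizations are full, and by Proposition~\ref{prop:eight} the shortest ones form one orbit. Thus the shortest factorizations of $g$ that end in $u$ lie in one orbit $O(u)$.

Suppose that $u$ and $u'$ are two such reflections and that the roots of $t,u,u'$ are linearly independent. Then $gu'u$ has determinant $-1$ and has the eigenvalue $\zeta$ with multiplicity exactly $3$. By Proposition~\ref{prop:list} it has length at most $7$. So some shortest factorization of $g$ ends in $(u,u')$, and $O(u)=O(u')$. Any two of our reflections are joined by at most two such steps, so there is only one orbit.

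Now let $g=\zeta$. By the first part, the shortest factorizations that end in a given reflection $u$ lie in one orbit. If $u\neq u'$, then $\zeta u'u$ has length $8$, so the orbits belonging to $u$ and $u'$ coincide.
\end{proof}

\section{Proofs of the classification theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:exceptions}]
By Theorem~\ref{thm:LW} and the paragraph after it, only full shortest factorizations in $G_{32}$ and $G_{34}$ need to be considered. Propositions~\ref{prop:eight} and~\ref{prop:nine} rule out exceptions of length at least $8$ in $G_{34}$. The two remaining pairs of classes are described in Propositions~\ref{prop:32} and~\ref{prop:34}.

It remains to prove the last sentence of the theorem. In each case the orbits are conjugate to one another, so they have the same value of $d$. By Remark~\ref{rem:normone}, their gluing classes differ by elements of the stated group.

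For $d\sim6$, the ring $\EE/d\EE$ has $18$ units, and all have norm $1$. For $d\sim4\theta$ it has $24$ units; their norms are $1$ and $7$ modulo $12$, so $12$ of them have norm $1$. In both cases $\EE^\times$ embeds. The quotient groups therefore have orders $3$ and $2$, and the gluing classes of the orbits exhaust the possibilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by Proposition~\ref{prop:invariance}. Conversely, let $f$ and $f'$ be inequivalent shortest factorizations of the same type. By Theorem~\ref{thm:exceptions}, they are full factorizations of one of the exceptional elements. By Propositions~\ref{prop:32} and~\ref{prop:34} and their counterparts under inversion, their gluing classes differ. (Proposition~\ref{prop:mechanism} applies equally to $g$ and to $g^{-1}$.) So their Seifert lattices are not isomorphic.
\end{proof}

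One consequence is that Lewis's conjecture for shortest factorizations is true in every group once simultaneous conjugation is allowed.

\begin{corollary}
Let $f$ and $f'$ be shortest factorizations of the same type in a finite complex reflection group. Then $f'$ is Hurwitz-equivalent to $zfz^{-1}$ for some $z$ in the subgroup generated by $f$.\qed
\end{corollary}

Geometrically, this says that the Hurwitz space of Galois covers of the line attached to a type of shortest factorization is always irreducible.

\begin{remark}
The exceptional orbits merge as soon as a suitable factor is added. If $z$ commutes with the product of $f$, then $(f,z)$ and $(zfz^{-1},z)$ are Hurwitz-equivalent: pass $f$ unchanged across $z$, and then pass $z$ unchanged across $f$.
\end{remark}

\section{Long factorizations}\label{sec:long}

Let $X$ be a union of conjugacy classes that generates a finite group $G$. Let $\widetilde G$ be the group with generators $[t]$ for $t\in X$ and relations $[s][t][s]^{-1}=[sts^{-1}]$. An element of $\widetilde G$ acts on the generators by conjugation through its image in $G$, so $\widetilde G\to G$ is a central extension. Counting generators in each class gives a homomorphism $\deg\colon\widetilde G\to\ZZ^{X/G}$.

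We use the theorem of Conway--Parker and Fried--V\"olklein \cite{FV}, in the form given by Ellenberg, Venkatesh and Westerland \cite[Thm.~3.1]{Wood}. It provides an integer $N$ with the following property. Two tuples in $X$ that generate $G$ and contain each class of $X$ at least $N$ times are Hurwitz-equivalent if and only if their products $[t_1]\cdots[t_k]$ agree in $\widetilde G$.

\begin{proposition}\label{prop:adjoint}
If $G$ is a finite complex reflection group and $X$ consists of reflections, then the map $\widetilde G\to G\times\ZZ^{X/G}$ is injective.
\end{proposition}

\begin{proof}
For a reflecting hyperplane $M$, let $G_M$ be its pointwise stabilizer. This group is cyclic, of order $e_M$ say, generated by the reflection $s_M$ with eigenvalue $e^{2\pi i/e_M}$. Let $A_M\subseteq\widetilde G$ be the abelian group generated by the $[t]$ with $t\in X\cap G_M$.

The abelianization of $G$ is the product of the groups $G_M$ over the orbits of hyperplanes \cite{BMR}. Since $X$ generates $G$, it follows that $A_M$ maps onto $G_M$. Distinct elements of $G_M$ are not conjugate, so $\deg$ is injective on $A_M$. We can therefore choose lifts $a_M\in A_M$ of the $s_M$ whose degrees depend only on the orbit of $M$. Conjugation then permutes the $a_M$ just as $G$ permutes the hyperplanes.

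The kernel $Z_M$ of $A_M\to G_M$ is central, so it depends only on the orbit of $M$. Different orbits involve different coordinates of $\ZZ^{X/G}$. Hence $\deg$ is injective on the subgroup $Z$ generated by all the $Z_M$. It now suffices to prove that $\widetilde G/Z\to G$ is an isomorphism.

Let $B$ be the fundamental group of the complement of the discriminant hypersurface in $V/G\cong\CC^n$. By the Zariski--van Kampen theorem, $B$ has a presentation whose generators $x_i$ are meridians and whose relations have the form $x_i=yx_jy^{-1}$, with $y$ a word in the generators. Each $x_i$ maps to some $s_{M_i}$, and $G$ is the quotient of $B$ by the relations $x_i^{e_{M_i}}=1$ \cite{BMR}.

By the equivariance of the $a_M$, the assignment $x_i\mapsto a_{M_i}$ respects the relations of $B$. The resulting map $B\to\widetilde G/Z$ kills each $x_i^{e_{M_i}}$, so it defines a section $G\to\widetilde G/Z$. Every orbit of hyperplanes contains some $M_i$, so the image of this section contains all the $a_M$. These generate $\widetilde G/Z$, and the section is an isomorphism.
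\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $X$ be the union of the classes that occur in the tuple. By Proposition~\ref{prop:adjoint}, the product in $\widetilde G$ is determined by the type. There are only finitely many choices of $X$, so one integer $N$ serves for all of them.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{Intermediate lengths}
The Seifert lattice is defined for factorizations of every length. Together with the type, does it always determine the Hurwitz orbit? We know of no failure of Lewis's conjecture other than the two in Theorem~\ref{thm:exceptions}.

\subsection{A proof without the classification}
The invariance of the Seifert lattice is case-free, but its completeness rests on Theorem~\ref{thm:LW}. Is there a direct argument that recovers the Hurwitz orbit of a shortest factorization from its type and its Seifert lattice?

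\end{document}
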